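\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title{The Kowalevski expansions of the swinging Atwood's machine from Cauchy's theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Babelon, Talon and Capdequi Peyran\`ere found that, for infinitely many mass
ratios $M/m$, the swinging Atwood's machine has weak Painlev\'e expansions with
the maximal number of arbitrary constants. We give a short proof which needs no
recursion, no Kowalevski matrix and no solvability condition: an explicit change
of variables turns the singularity into an ordinary initial value problem. The
proof covers $M/m=3$ and every rational $M/m>8$, including the cases which
rested on computer algebra. It also shows that the series converge and that the
constants give Darboux coordinates.
\end{abstract}

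\section{Introduction}

In the swinging Atwood's machine a mass $m$, with position $(x,y)$ in a vertical
plane, hangs from a string which runs over pulleys to a counterweight $M$ of
height $z$. For a suitable origin of $z$ the string imposes $z^2=x^2+y^2$. With
$x_\pm=x\pm iy$, a Lagrange multiplier $\lambda$, and gravity $g\neq0$, the
motion is governed by:
\begin{equation}
m\ddot x_\pm=\mp img+\lambda x_\pm,\qquad M\ddot z=-Mg-\lambda z,\qquad
z^2=x_+x_-
\label{motion}
\end{equation}
All variables, including time, are taken complex.

Tufillaro~\cite{T86} integrated these equations for $M/m=3$. Casasayas, Nunes
and Tufillaro~\cite{CNT} then showed that the system is not integrable when
$M/m>3$, and the last undecided ratios between 1 and 3 were excluded by
Mart\'{\i}nez and Sim\'o~\cite{MS}.

The method of Kowalevski~\cite{Kowa} looks for solutions which blow up at a time
$t_0$ and contain as many constants as there are initial conditions, here four,
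counting $t_0$. In its weak Painlev\'e form, proposed as a test of integrability
by Ramani, Dorizzi and Grammaticos~\cite{RDG}, one allows series in a radical
$\tau=(t-t_0)^{1/k}$. For eqs.(\ref{motion}) we write them as:
\begin{equation}
\begin{aligned}
x_+&=\tau^{-r}(a_1+a_2\tau+\cdots),&\qquad x_-&=\tau^{r+2\ell}(b_1+b_2\tau+\cdots),\\
z&=\tau^{\ell}(d_1+d_2\tau+\cdots),&\lambda&=\tau^{-2k}(l_1+l_2\tau+\cdots)
\end{aligned}
\label{series}
\end{equation}
with $a_1b_1=d_1^2\neq0$. We consider two families of positive integers $(k,r)$:
\begin{align}
&0<r<k,&&k\ \text{even},&\ell&=\frac k2,&\frac Mm&=\frac{4r(k+r)}{k^2}
\tag{I}\\
&k<r<2k,&&r\ \text{even},&\ell&=k-\frac r2,&\frac Mm&=\frac{4(k+r)}{2k-r}
\tag{II}
\end{align}
The integrable case is $k=2$, $r=1$ in family (I). Family (II) yields every
rational ratio $M/m>8$, since one may double $k$ and $r$ to make $r$ even.

The main result of Babelon, Talon and Capdequi Peyran\`ere~\cite{BTC} is that
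expansions (\ref{series}) with four constants exist in the integrable case, and
also for all coprime pairs of family (II), so that the test does not detect
integrability. They compute the coefficients by a recursion whose $4\times4$
matrix, in family (II), degenerates at the orders $r-k$ and $r$. For $r\geq k+3$
they prove solvability at these orders by an induction on the positions of the
non zero coefficients. For $r=k+1$ they rely on a factorization observed by
computer at the first orders. Convergence is examined numerically, and the
Poisson brackets of the constants are computed in two examples. We know of no
other proof.

The purpose of this paper is to prove the following statement directly.

\medskip\noindent
{\em For every pair $(k,r)$ of family (I) or (II), eqs.(\ref{motion}) have
convergent solutions of the form (\ref{series}) which depend, locally
holomorphically, on four independent constants $t_0$, $E$, $u_0$, $Q_0$, where
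$E$ is the energy. The only restrictions are $u_0\neq0$ and, in family (I),
$Q_0\neq0$.}

\medskip
The proof rests on one observation: in the time derivative of a suitable
combination $Q$ of the virial and the angular momentum, the divergent part of the
force cancels. With $Q$ and $E$ in place of the momenta, and a root of $x_-/z$
in place of time, the equations of motion are regular. The only analytic tools
are the implicit function theorem and Cauchy's theorem: a holomorphic
differential system has a unique local solution with given initial values, and
it is holomorphic in these values and in any parameters. The proof ends in
section~\ref{poisson}. We then show that it accounts for all formal solutions
(\ref{series}), and we identify the constants with those of~\cite{BTC}.

Removing a movable singularity by a change of variables is an old idea. For
Hamiltonian systems it was developed by Adler and van Moerbeke~\cite{AvM} and by
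Ercolani and Siggia~\cite{ES}, and Hu and Yan~\cite{HY} construct such a change
from any full family of Laurent solutions. For algebraic singularities, the use
of a bounded auxiliary function together with an exchange of dependent and
independent variables is found in Filipuk and Halburd~\cite{FH}, see
also~\cite{KF}. That a better variable than time should explain the radicals is
remarked in~\cite{BTC}. What we add is the choice of variables for this model,
which is made without knowing the series.

\section{Hamiltonian setup.}

We take $m$ as the unit of mass and set $A=1+M$. The part $z\neq0$ of the cone is
parametrized by:
\begin{equation}
x_+=-iz/w,\qquad x_-=izw
\label{param}
\end{equation}
Here $w=e^{-i\theta}$, where $\theta$ is the angle of the pendulum.
Eqs.(\ref{motion}) are equivalent to the Lagrange equations of
$\frac12(\dot x_+\dot x_-+M\dot z^2)-g(y+Mz)$ restricted to the cone, that is of:
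$$
{\cal L}=\frac A2\dot z^2-\frac{z^2}{2}\frac{\dot w^2}{w^2}-V,\qquad
V=gz\Big(M-\frac w2-\frac1{2w}\Big)
$$
and the multiplier is recovered as $\lambda=-M(\ddot z+g)/z$. The momenta
conjugate to $\log z$ and $\log w$, and the Hamiltonian, are:
\begin{equation}
P=Az\dot z,\qquad J=-z^2\frac{\dot w}{w},\qquad
H=\frac1{2z^2}\Big(\frac{P^2}A-J^2\Big)+V
\label{momenta}
\end{equation}
The remaining Hamilton equations are the virial identity and the law of angular
momentum. On the level $H=E$ they read:
$$
\dot P=-z\,\partial_zH=2E-3V,\qquad
\dot J=-w\,\partial_wH=\frac{gz}2\Big(w-\frac1w\Big)
$$
The only term in the right hand sides which diverges on a solution
(\ref{series}) is $z/w=ix_+$. Its coefficient is $3g/2$ in $\dot P$ and $-g/2$
in $\dot J$. We therefore set $Q=P+3J$, and get:
\begin{equation}
\dot Q=2E+3gz(w-M)
\label{Qdot}
\end{equation}
Given $(z,w,Q,E)$, the momentum $J$ is found from $H=E$, a quadratic equation:
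\begin{equation}
J^2-\frac{(Q-3J)^2}A=-g\,\frac{z^3}{w}\,(1-2Mw+w^2)-2Ez^2
\label{quad}
\end{equation}
Wherever $J$ is a simple root, $(z,w,Q,E)$ are local coordinates on phase space.

\section{Kowalevski analysis.}

Let $n=\ell+r$, and introduce variables $s$ and $u$ by:
\begin{equation}
w=s^n,\qquad z=u\,s^\ell
\label{change}
\end{equation}
By eq.(\ref{momenta}) we have $\dot s/s=-J/(nz^2)$ and
$\dot u/u=P/(Az^2)-\ell\dot s/s$. Hence, where $J$ is a simple non zero root of
eq.(\ref{quad}) and $P=Q-3J$, the equations of motion at energy $E$ are
equivalent to:
\begin{equation}
\frac{dt}{ds}=-\frac ns\,\frac{z^2}J,\qquad
\frac{du}{ds}=-\frac us\Big(\ell+\frac nA\,\frac PJ\Big),\qquad
\frac{dQ}{ds}=\big[2E+3gus^\ell(s^n-M)\big]\frac{dt}{ds}
\label{system}
\end{equation}
In the next two subsections we check that, near any point with $s=0$, $u\neq0$
(and $Q\neq0$ in family (I)), eq.(\ref{quad}) has a root $J(s,u,Q,E)$, simple for
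$s\neq0$, such that:
\begin{equation}
\frac{z^2}J=s^kF,\qquad \frac PJ=-\frac{A\ell}n+sG,\qquad
\text{$F$ and $G$ holomorphic},\quad F\neq0
\label{root}
\end{equation}

Once this is known, the right hand sides of eqs.(\ref{system}) are holomorphic at
$s=0$. Cauchy's theorem gives a holomorphic solution with any initial values
$(t,u,Q)=(t_0,u_0,Q_0)$ at $s=0$, subject to the above restrictions. By the
first equation, $t-t_0$ is $s^k$ times a non vanishing holomorphic function.
Taking a $k$-th root and inverting, we obtain a convergent series:
$$
s=\sigma\tau+\cdots,\qquad \sigma\neq0
$$
Substituting it in
$$
x_+=-ius^{-r},\qquad x_-=ius^{r+2\ell},\qquad z=us^\ell,\qquad
\lambda=-M(\ddot z+g)/z
$$
gives convergent expansions (\ref{series}), locally holomorphic in
$(t_0,E,u_0,Q_0)$.

\subsection{Integrable case, and the rest of family (I).}

Here $k=2\ell$, $n<3\ell$ and $A=n^2/\ell^2$. Since $z^3/w=u^3s^{3\ell-n}$, the
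right hand side of eq.(\ref{quad}) is holomorphic and vanishes at $s=0$. The two
roots at $s=0$ are $J=\ell Q/(3\ell\pm n)$. For $Q\neq0$ they are distinct and
non zero, so they extend holomorphically. We choose the one which reduces to
$\ell Q/(3\ell-n)$. Then:
$$
\frac{z^2}J=s^k\,\frac{u^2}J,\qquad
\frac PJ\Big|_{s=0}=\frac{3\ell-n}\ell-3=-\frac n\ell=-\frac{A\ell}n
$$
which is eq.(\ref{root}).

\subsection{Non integrable case.}

In family (II) we put $h=r-k\geq1$. We have:
$$
A=\frac{3n}\ell,\qquad n-3\ell=2h,\qquad 2\ell+h=k,\qquad 2\ell+2h=r
$$
Now $z^3/w=u^3s^{-2h}$, so we set $J=s^{-h}j$, and eq.(\ref{quad}) becomes:
\begin{equation}
j^2-\frac{(s^hQ-3j)^2}A=-gu^3(1-2Ms^n+s^{2n})-2Eu^2s^r
\label{quadj}
\end{equation}
At $s=0$ this reads $(2h/n)\,j^2=-gu^3$. For $u\neq0$ the two roots are distinct
and non zero, so they extend holomorphically. For either of them:
$$
\frac{z^2}J=s^k\,\frac{u^2}j,\qquad
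\frac PJ=-3+s^h\frac Qj=-\frac{A\ell}n+s^h\frac Qj
$$
which is eq.(\ref{root}). Note that $r=k+1$ needs no separate discussion.

\subsection{Poisson brackets of the constants.}
\label{poisson}

It remains to see that the four constants are independent. Consider the closed
form:
$$
\Omega=dP\wedge d\log z+dJ\wedge d\log w-dH\wedge dt
$$
Hamilton's equations say that the motions are tangent to its
kernel~\cite[\S44]{Arn}. So, when we express it in the variables
$(s,t_0,E,u_0,Q_0)$ by means of our solutions, it contains no $ds$ and, being
closed, does not depend on $s$. We may compute it at fixed $s\neq0$, where
$\Omega=dP\wedge d\log u+dt\wedge dE$, and let $s\to0$. Modulo $du$, the
differential of eq.(\ref{quad}) is $J\,dJ-P\,dP/A=-z^2dE$. Since $3\,dJ=dQ-dP$,
this gives:
$$
\Big(1+\frac3A\,\frac PJ\Big)dP=dQ+3\,\frac{z^2}J\,dE\qquad\text{modulo }du
$$
Using eq.(\ref{root}) and $n\neq3\ell$ we find, in both families:
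\begin{equation}
\Omega=\frac n{n-3\ell}\;dQ_0\wedge d\log u_0+dt_0\wedge dE
\label{darboux}
\end{equation}
On the other hand, at a fixed time $t\neq t_0$ close to $t_0$, $\Omega$ is the
pull back of the symplectic form by the map which sends the constants to the
state at time $t$. As the form (\ref{darboux}) is non degenerate, this map is
locally invertible. The constants are thus coordinates on an open set of phase
space, and eq.(\ref{darboux}) exhibits Darboux coordinates. This completes the
proof of the statement made in the introduction.

\subsection{Comparison with the formal expansions.}

We first show that no formal solution has been missed. Start from formal series
(\ref{series}) obeying eqs.(\ref{motion}). Eqs.(\ref{momenta}--\ref{quad}) are
algebraic consequences of eqs.(\ref{motion}) and their derivatives, so they hold
formally, with $E$ constant. The series $w=-ix_-/z$ has order $n$ in $\tau$.
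Hence eq.(\ref{change}) defines a formal coordinate $s$ and a power series $u$
with $u_0\neq0$. By eq.(\ref{Qdot}), $\dot Q$ has no negative power of $\tau$, so
$Q$ has none. By eq.(\ref{momenta}), $J$ has order $2\ell-k$ and $P/J$ has
constant term $-A\ell/n$. In family (I) this implies that $Q_0\neq0$ and that $J$
is the root we have chosen, while in family (II) both roots were allowed. So
$(t,u,Q)$ is a formal power series solution of the regular system
(\ref{system}), and such a solution is determined by its initial values. Thus
{\em every formal solution (\ref{series}) is one of those constructed above, and
in particular converges.}

Next we locate the constants in the series. In family (I) we have
$\sigma^k=-kJ(0)/(nu_0^2)$, $d_1=u_0\sigma^\ell$ and $b_1=id_1\sigma^n$. Since
$u_0$ and $J(0)$ take any non zero values, so do $d_1$ and $b_1$. For $M=3$ these
relations give $Q_0=-d_1^2$ and $u_0^2=id_1^3/b_1$, and eq.(\ref{darboux})
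becomes $\Omega=d\log b_1\wedge d(d_1^2)+dt_0\wedge dE$. These are the canonical
pairs of~\cite{BTC}, where $t_0$ is defined with the opposite sign.

In family (II) the first two equations (\ref{system}) are:
\begin{equation}
\frac{dt}{ds}=-ns^{k-1}\frac{u^2}j,\qquad
\frac{du}{ds}=-\frac\ell3\,s^{h-1}\frac{uQ}j
\label{systemII}
\end{equation}
With $j_0=j(0)$ we have $\sigma^k=-kj_0/(nu_0^2)$ and $j_0^2=-gnu_0^3/(2h)$, so
that:
$$
b_1=iu_0\sigma^{2k}=-\frac{igk^2}{(r-k)(r+2k)},\qquad
d_1=u_0\sigma^\ell=-ib_1\sigma^{-n}
$$
Every $\sigma\neq0$ is obtained by choosing $u_0$, the sign of $j_0$ and the
determination of $\tau$, hence $d_1$ takes any non zero value. Let
$\eta=-\ell Q_0/(3hj_0)$. Up to relative errors $O(s^{h+1})$,
eqs.(\ref{quadj},\ref{systemII}) give successively:
$$
u=u_0(1+\eta s^h),\qquad j=j_0(1+3\eta s^h),\qquad
s=\sigma\tau\Big(1+\frac\eta r\,s^h\Big)
$$
The first correction to the leading terms therefore has relative order $h=r-k$.
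It vanishes in $x_+$, and in $x_-$ its coefficient is the arbitrary number:
$$
c_1\equiv b_{h+1}=\frac{2k\ell}{3rh}\,\frac{b_1}{d_1^2}\;Q_0
$$
Finally we differentiate the solution with respect to $E$ at fixed $s$. From
eqs.(\ref{system}) we have $\partial_EQ=O(s^k)$. Since eq.(\ref{quadj}) contains
$Q$ and $E$ only through $s^hQ$ and $s^rE$, eqs.(\ref{systemII}) then give
$\partial_Eu=O(s^r)$, $\partial_Ej=O(s^r)$ and $\partial_Et=O(s^{k+r})$. So $E$
does not enter the series below the relative order $r$. It does enter at this
order, because each term of $E=\frac12(\dot x_+\dot x_-+M\dot z^2)+g(y+Mz)$ is
$O(\tau^{-r})$, so that $E$ is a function of the coefficients of relative order
at most $r$.

The constants $d_1$, $c_1$, $E$ thus appear at the orders $0$, $r-k$, $r$, which
are the Kowalevski indices of~\cite{BTC}. Since a solution exists for all
$d_1\neq0$ and all $c_1$, the solvability condition at order $r$ holds
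identically, also when $r=k+1$. In terms of these constants
$d\log u_0=(2k/n)\,d\log d_1$, and eq.(\ref{darboux}) reads:
\begin{equation}
\Omega=\frac{3r}{4\ell b_1}\;dc_1\wedge d(d_1^2)+dt_0\wedge dE
\label{darbouxII}
\end{equation}

\subsection{Example: the mass ratio $M/m=14$.}

This is the pair $k=3$, $r=4$, the first one with $r=k+1$. We have $w=s^5$,
$z=us$, and the regular system is:
$$
\frac{dt}{ds}=-\frac{5s^2u^2}j,\qquad \frac{du}{ds}=-\frac{uQ}{3j},\qquad
\frac{dQ}{ds}=-\frac{5s^2u^2}j\,\big[2E+3gus(s^5-14)\big]
$$
where:
$$
j^2-\frac{(sQ-3j)^2}{15}=-gu^3(1-28s^5+s^{10})-2Eu^2s^4
$$
The above formulae give $b_1=-9ig/10$ and $a_2=0$. With the convention
$\dot f=\{H,f\}$, eq.(\ref{darbouxII}) gives $\{c_1,d_1^2\}=b_1/3$, that is:
$$
\{d_1,c_1\}=\frac{3ig}{20\,d_1}
$$
All three values agree with those obtained from the recursion in~\cite{BTC}.

\section{Conclusion.}

The weak Painlev\'e expansions (\ref{series}) are the Taylor series of a regular
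differential system, rewritten in terms of time. In family (II) the constants at
the two positive Kowalevski indices are the limiting value of $Q$ and the energy.
No obstruction can arise at these indices, because $\dot Q$ stays bounded and
$E$ is conserved.

The argument never uses a second integral of motion. It applies in the same way
to $M/m=3$, which is integrable~\cite{T86}, and to all rational $M/m>8$, which
are not~\cite{CNT}. This recovers the conclusion of~\cite{BTC} that such
expansions cannot tell the two situations apart.

\end{document}
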